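# Probing the electron neutrino magnetic moment below $10^{-12}\mu_B$ at Jinping with an $^{55}$Fe source and a Compton template

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yue, Liao and Ling projected a sensitivity of $1.1\times10^{-11}\mu_B$ to the electron neutrino magnetic moment $\mu_{\nu_e}$, using 3 MCi of $^{51}$Cr in the Jinping scintillator. We study a long-lived $^{55}$Fe source surrounded by 35 t of liquid xenon with a 1.5 keV threshold. The main obstacle is then the shape of the weak recoil spectrum. We show that Compton scattering reproduces this shape for every final state, at leading order for independent electrons, so that it can be measured together with the detector response. With the weak and background spectra free in every bin, ten years of data give $1.5\times10^{-12}\mu_B$ for 3 MCi and $6.3\times10^{-13}\mu_B$ for 40 MCi at 90% C.L. The latter becomes $7.8\times10^{-13}\mu_B$ with an assumed systematic budget. It lies below the red-giant bound and below all projections known to us for keV-threshold detectors. We also prove that $\mu_{\nu_e}^2$ can exceed the squared solar effective moment by at most a factor 3 for Dirac neutrinos and 1.96 for Majorana neutrinos, up to small matter effects. The source and the Sun together can therefore test the Majorana hypothesis.

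## 1 Introduction

A massive neutrino can couple to the photon through a magnetic moment ($\nu$MM). Adding Dirac masses to the standard model (SM) gives only [1]

$$\mu_\nu\simeq3.2\times10^{-19}\,(m_\nu/\mathrm{eV})\,\mu_B ,\tag{1.1}$$

so any observable value would signal further new physics.

XENONnT limits the effective moment of solar neutrinos to $\mu_\nu^{eff}<6.4\times10^{-12}\mu_B$ [2]; see ref. [3] for its more recent data. The best direct limit on the electron flavor is $2.9\times10^{-11}\mu_B$ from GEMMA [4]. Both are at 90% C.L. The tip of the red-giant branch gives $1.2\times10^{-12}\mu_B$ at 95% C.L. [5], subject to stellar modelling.

For the Jinping scintillator, Yue, Liao and Ling [6] projected $1.2\times10^{-11}\mu_B$ with solar neutrinos and $1.1\times10^{-11}\mu_B$ with $^{51}$Cr. Solar projections for future xenon detectors lie at roughly $(1\text{–}4)\times10^{-12}\mu_B$ [7]. A few times $10^{-12}\mu_B$ is expected from $^{51}$Cr beside a xenon detector [8] and from electron recoils induced by 20 MCi of tritium [9].

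Smaller values have been projected in two ways. Solar antineutrino searches need an assumed solar magnetic field [10]. The Sarov tritium program, with up to 40 MCi, needs eV thresholds in silicon or meV thresholds in helium [11].

Our starting point is the source–xenon combination of Coloma, Huber and Link [8]. Long-lived sources, including $^{55}$Fe, were proposed for $\nu$MM searches in the 1990s [12]. Atomic structure factors are the standard description of both neutrino scattering [13] and Compton scattering [14], and Compton events are widely used for calibration [15]. The new step is to use the Compton spectrum as the null hypothesis of the neutrino measurement, and to derive the sensitivity that follows. All results are analytic forecasts under stated assumptions.

Section 2 defines the detector and obtains its solar sensitivity as a reference. Section 3 treats the artificial source and the combination of the two measurements. Section 4 concludes, and the appendices contain the derivations.

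## 2 $\nu$MM measurement with solar neutrinos

### 2.1 A xenon detector at Jinping

For a $\nu_e$ of energy $E$ on a free electron of mass $m$, the spectrum in the recoil energy $T$ is [16]

$$\frac{d\sigma}{dT}=b\left[c(T)+x\left(\frac1T-\frac1E\right)\right],\qquad 
c(T)=\frac{g_1^2+g_2^2(1-T/E)^2-g_1g_2\,mT/E^2}{g_1^2+g_2^2}.\tag{2.1}$$

As in ref. [6] we take $g_1=0.73$ and $g_2=0.23$. Then $b=2G_F^2m(g_1^2+g_2^2)/\pi=1.01\times10^{-47}\ \mathrm{cm^2/keV}$. With $a=\pi\alpha^2/m^2=2.495\times10^{-25}\ \mathrm{cm^2}$, the moment enters through

$$x=\frac ab\,\frac{\mu_{\nu_e}^2}{\mu_B^2}=24.7\ \mathrm{eV}\left(\frac{\mu_{\nu_e}}{10^{-12}\mu_B}\right)^2 .\tag{2.2}$$

The relative excess is about $x/T$, so the 150 keV threshold imposed by $^{14}$C in scintillator is costly. Even with no radioactive background and no systematic error, the $^{51}$Cr run of ref. [6] could not go below $6.5\times10^{-12}\mu_B$ (appendix A).

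We therefore consider liquid xenon on the scale planned for PandaX-xT in the same laboratory [17]. The benchmark is as follows.

- The fiducial volume is a hollow cylinder with radii 0.7 m and 1.5 m and height 2.2 m. At $2.86\ \mathrm{g/cm^3}$ it contains 34.8 t.
- Recoils between 1.5 and 30 keV are accepted with efficiency $\epsilon=0.8$. This step idealizes the turn-on of present detectors [2].
- The quantity $1/T$ is reconstructed with relative rms error $\sqrt{0.1\ \mathrm{keV}/T}$, modelled on the measured resolution [18].

To forecast event numbers we use the stepping approximation [13]. The number of active electrons is $Z(T)=44$ below the L edges, which we place at 5 keV, and 52 above them. Sensitivities at 90% C.L. are defined by $\Delta\chi^2=2.71$ for the expected data at $x=0$.

### 2.2 Solar neutrino signals and background

The $pp$ and $^7$Be fluxes add up to $6.47\times10^{10}\ \mathrm{cm^{-2}s^{-1}}$ [6]. Over ten years, the fluence times the number of atoms is $\Lambda_\odot=3.26\times10^{48}\ \mathrm{cm^{-2}}$. The magnetic signal is approximately

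$$\frac{dN}{dT}=\epsilon\Lambda_\odot a\left(\frac{\mu_\nu^{eff}}{\mu_B}\right)^2\frac{Z(T)}{T}.\tag{2.3}$$

We take a flat background of 15.8 events/(t yr keV), the level reached by XENONnT, which includes weak solar scattering [2]. This amounts to $B=5.50\times10^3$ events/keV before efficiency.

### 2.3 Sensitivity

With the weak normalization free and resolution neglected,

$$\Delta\chi^2=\frac{\epsilon(\Lambda_\odot a)^2}{B}\left(\frac{\mu_\nu^{eff}}{\mu_B}\right)^4\min_k\int Z^2\left(\frac1T-k\right)^2dT
=0.064\left(\frac{\mu_\nu^{eff}}{10^{-12}\mu_B}\right)^4,\tag{2.4}$$

where the minimum is $662\ \mathrm{keV^{-1}}$. The sensitivity is $2.6\times10^{-12}\mu_B$, within the range of ref. [7].

Removing all radioactivity would improve this only to $1.7\times10^{-12}\mu_B$ (appendix A). Even then, $6\times10^{-13}\mu_B$ would require about $2\times10^4$ t yr. A much larger flux is needed.

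## 3 $\nu$MM with an artificial neutrino source

### 3.1 $^{55}$Fe neutrino signals

$^{55}$Fe decays by electron capture with a half-life of 2.74 yr. Its neutrino lines lie between 225 and 231 keV, and we use the dominant one, $E=225$ keV. Each decay deposits about 6 keV in the source, or 35 W per MCi. All accompanying photons are below 231 keV and are stopped by 10 cm of tungsten.

We consider two activities, each maintained for ten years by replacing source elements. The first is the 3 MCi of ref. [6]. The second is 40 MCi, the upper value of the Sarov proposal [11].

No $^{55}$Fe source of either size exists. Irradiating $^{54}$Fe, with a capture cross section of 2.25 b, for two years at $2\times10^{14}\ \mathrm{cm^{-2}s^{-1}}$ gives 54 Ci/g. At a mean of 40 Ci/g, the larger source is one tonne of enriched iron, equivalent to a sphere of radius 0.32 m. Making and maintaining it takes 1.1 kmol of neutron captures, compared with 1.3 kmol for 4 kg of tritium.

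For a central source, the path length in the fiducial volume averaged over all directions is $\ell=0.637$ m (appendix A). Let $\Lambda$ be the number of decays times $n\ell$, where $n=1.31\times10^{22}\ \mathrm{cm^{-3}}$ is the atomic density. The weak event number is $N=\epsilon\Lambda b\int Zc\,dT$. The background-to-weak ratio is at most $\beta=B/(\Lambda b\min Zc)$, with $\min Zc=43.2$.

| Activity | Decays | $\Lambda b$ [keV$^{-1}$] | $N$ | $\beta$ |
|---|---|---|---|---|
| 3 MCi | $3.50\times10^{25}$ | 296 | $3.24\times10^5$ | 0.431 |
| 40 MCi | $4.67\times10^{26}$ | 3941 | $4.32\times10^6$ | 0.032 |

*Table 1. Ten-year exposures. The $^{51}$Cr run of ref. [6] contains $2.85\times10^{23}$ decays.*

### 3.2 Background and the Compton template

Radioactive and solar events are measured in two further years without the source, and are assumed stationary. We also assume that purification and shielding remove the radiation from source impurities such as $^{54}$Mn, $^{59}$Fe and $^{60}$Co.

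The remaining background is weak scattering of the source neutrinos. At $10^{-12}\mu_B$ the signal is only 1.6% of it at threshold. Atomic calculations for xenon differ from the stepping approximation by about 20% [19], and the efficiency changes rapidly in the same region. A computed spectrum is therefore inadequate.

The spectrum can instead be measured. Let $f$ specify the ionized subshell and the energy of the ejected electron. Appendix B shows that

$$\sigma_f^{\rm weak}=\frac{b\,E_\gamma^2}{2ma}\,\sigma_f^{\rm Compton},\qquad 
\sigma_f^{\nu\rm MM}=x\left\langle\frac{2m}{q^2}\right\rangle_f\sigma_f^{\rm weak}.\tag{3.1}$$

Here $E_\gamma$ is the photon energy, and the average is over the momentum transfer $q$ in weak scattering. The relations hold at leading order in the electron velocity, for $E,E_\gamma\gg q$. They apply to a closed-shell atom of independent electrons in **any** spin-independent central potential.

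The first factor in eq. (3.1) does not depend on $f$. Let $R(i|f)$ be the probability that state $f$ is accepted in the observed bin $i$. It may include atomic relaxation, light and charge yields, thresholds and cuts. We require only that it be insensitive to electron spin and emission direction. Multiplying by $R(i|f)$ and summing over $f$ gives

$$N_i^{\rm source}=A\,p_i\,(1+xh_i),\qquad N_i^{\rm Compton}=C\,p_i,\qquad h_i=\left\langle\frac{2m}{q^2}\right\rangle_i ,\tag{3.2}$$

with the same unknown probabilities $p_i$ in both samples.

At $x=0$ the ratio of the two spectra is thus constant, whatever the potential and the response. A model is still needed for $h_i$, but it multiplies $x$. An error in $h_i$ rescales a signal and cannot create one.

We take single scatters of 2.6 MeV photons as the calibration sample. Three corrections remain.

1. **Finite energy and electron motion.** The calibration is reweighted by the known ratio of free-electron spectra, whose slope is $-3.6\times10^{-3}\ \mathrm{keV^{-1}}$. In the semiclassical approximation, the only other first-order effect is a constant weight for each shell, about 5% for the L shell (appendix B).
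2. **Electron correlations.** The vector part, 79% of the weak rate, obeys eq. (3.1) for a correlated atom too. The axial part obeys it only to the extent that the spin and density responses agree.
3. **Geometry.** Photon escape probabilities must be corrected for. The response must also be mapped from the calibration region to the fiducial volume, for example with a dissolved source.

We have not calculated the residuals from items 2 and 3. The accuracy they must reach is derived below.

### 3.3 Sensitivity

We fit the source-on, source-off and reweighted calibration data together:

$$\chi^2=\sum_i\left[\frac{\big(N_i^{\rm on}-Ap_i(1+xh_i)-B_i\big)^2}{N_i^{\rm on}}+\frac{\big(N_i^{\rm off}-\tau B_i\big)^2}{N_i^{\rm off}}+\frac{\big(N_i^{\rm cal}-Cp_i\big)^2}{N_i^{\rm cal}}\right].\tag{3.3}$$

Here $\tau=0.2$ is the ratio of running times and $C$ is the effective calibration sample size. The parameters $A$, $C$, $p_i$ and $B_i$ are all free.

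Linearize about $x=0$, $A=N$. In each bin, the only combination independent of shifts in $p_i$ and $B_i$ is

$$r_i=N_i^{\rm on}-N_i^{\rm off}/\tau-(N/C)N_i^{\rm cal}.$$

Its mean is $Np_i(xh_i+\mathrm{const})$ and its variance is $v_i=Np_i(1+N/C)+B_i(1+1/\tau)$. Since $B_i\le\beta Np_i$, profiling gives

$$\Delta\chi^2=x^2\min_k\sum_i\frac{(Np_i)^2(h_i-k)^2}{v_i}\ \ge\ \frac{x^2N\,\mathrm{Var}(h)}{F},\qquad 
F=1+\frac NC+\beta\left(1+\frac1\tau\right).\tag{3.4}$$

The variance is taken with weights $p_i$. Appendix A gives $N\,\mathrm{Var}(h)=\epsilon\Lambda bJ$, with $J\ge13.2\ \mathrm{keV^{-1}}$ including resolution. Using this lower value,

$$\sigma_x=\sqrt{\frac{F}{\epsilon\Lambda bJ}},\qquad 
\mu_{\nu_e}^{90\%}=10^{-12}\mu_B\sqrt{\frac{1.645\,\sigma_x}{24.7\ \mathrm{eV}}}.\tag{3.5}$$

Now suppose that the true weak spectrum is $p_i(1+\delta_i)$. The estimator proportional to $\sum_i(h_i-\bar h)r_i$, whose error is at most $\sigma_x$, acquires the bias

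$$\delta x=\frac{\mathrm{Cov}(h,\delta)}{\mathrm{Var}(h)},\qquad 
|\delta x|\le\frac{\delta_{\rm rms}}{\sqrt{\mathrm{Var}(h)}}\le10.2\ \mathrm{keV}\times\delta_{\rm rms}.\tag{3.6}$$

The inequality is Cauchy–Schwarz and holds for any shape of $\delta$. We adopt the following budget, using the covariances of appendix A for the first two entries:

- A 1% error in the L-shell weight gives 4.0 eV.
- A 1% energy-scale error in the reweighting gives 2.2 eV.
- Any remaining distortion with rms 0.05% gives at most 5.1 eV.

The last entry is a demanding design requirement, and it has not been demonstrated.

| Case | $F$ | $\sigma_x$ [eV], 3 / 40 MCi | $\mu_{\nu_e}$, 3 MCi | $\mu_{\nu_e}$, 40 MCi |
|---|---|---|---|---|
| Shapes and background known, $A$ free | $1+\beta$ | 21.4 / 5.0 | 1.2 | 0.58 |
| Shapes free in every bin, $C=4N$ | $1.25+6\beta$ | 35.1 / 5.9 | 1.5 | **0.63** |
| Same, with the budget added in quadrature | $1.25+6\beta$ | 35.7 / 9.0 | 1.5 | **0.78** |

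*Table 2. Sensitivities at 90% C.L., in units of $10^{-12}\mu_B$.*

At the activity used in ref. [6], the gain is a factor of 7 to 9. At 40 MCi it is a factor of 14 to 19. If the remaining distortion were three times larger than budgeted, the 40 MCi result would be $1.1\times10^{-12}\mu_B$.

As an idealized limit, take an ionization-only threshold of 70 eV with $\epsilon=F=1$. Then $J\simeq275\ \mathrm{keV^{-1}}$, and 40 MCi gives $2.5\times10^{-13}\mu_B$. We do not claim this as a forecast, because instrumental backgrounds and collective atomic effects are large at such energies.

### 3.4 Combined analyses with the artificial source and solar neutrinos

The source emits a coherent flavor state, whereas solar neutrinos arrive as a mixture of mass states with fractions $P_i$ [20]. Let $\lambda$ be the dipole matrix in the mass basis, and put $u_i=U_{ei}^*$ and $w_i=|u_i|^2$. Then

$$\mu_{\nu_e}^2=\sum_j\Big|\sum_i\lambda_{ji}u_i\Big|^2,\qquad(\mu_\nu^{eff})^2=\sum_{i,j}P_i|\lambda_{ji}|^2 .\tag{3.7}$$

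The incoherent flavor sum of ref. [6] omits the flavor-off-diagonal entries of $\lambda^\dagger\lambda$. We keep them. Appendix C proves that the largest possible value of $\mu_{\nu_e}^2/(\mu_\nu^{eff})^2$ is

$$R_D=\sum_i\frac{w_i}{P_i}\tag{3.8}$$

for Dirac neutrinos. For three Majorana neutrinos it is the larger root $R_M$ of

$$R^2\prod_i(1-P_i)-R\Big(1-\sum_iw_iP_i^2\Big)+1-\sum_iw_iP_i=0.\tag{3.9}$$

Both values are attained.

For $pp$ neutrinos $P_i\simeq w_i$. With $w=(0.678,0.300,0.022)$,

$$R_D=3,\qquad R_M=1.96 .\tag{3.10}$$

A shift of the size caused by solar matter, to $P=(0.660,0.318,0.022)$, changes these only to 2.97 and 1.93.

The XENONnT limit therefore implies $\mu_{\nu_e}<1.1\times10^{-11}\mu_B$ for any dipole matrix, and $9.0\times10^{-12}\mu_B$ for a Majorana one. The latter is consistent with the numerical analysis of ref. [21].

More importantly, a measured ratio above $R_M$ would exclude three Majorana neutrinos as the only light states. Tests of this kind were proposed in refs. [22, 23] using $\nu_\mu$ or $\nu_\tau$ beams, whose sensitivity is far weaker. Equation (3.10) needs only a $\nu_e$ source and the Sun.

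Assume a separate solar exposure as in section 2. In units of $10^{-24}\mu_B^2$, the errors are 4.0 on $(\mu_\nu^{eff})^2$ and 1.4 on $\mu_{\nu_e}^2$ for 3 MCi. The error on $\mu_{\nu_e}^2-R_M(\mu_\nu^{eff})^2$ is then 7.9. For the most favorable Dirac matrix and the allowed value $\mu_\nu^{eff}=6\times10^{-12}\mu_B$, the Majorana bound is violated by $4.8\sigma$. The sensitivities of ref. [6] would give $0.2\sigma$. A ratio below $R_M$ decides nothing.

## 4 Conclusions

We have shown that Compton scattering supplies the weak neutrino recoil spectrum at leading order, including atomic binding and detector response. A $\nu$MM search can then use a very intense source without a precise calculation of that spectrum. Table 3 compares the resulting reach with earlier work.

| Method | Quantity | Value [$10^{-12}\mu_B$] |
|---|---|---|
| Jinping scintillator with $^{51}$Cr, projection [6] | $\mu_{\nu_e}$ | 11 |
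| XENONnT, limit [2] | $\mu_\nu^{eff}$ | 6.4 |
| Xenon with $^{51}$Cr, projection [8] | $\mu_{\nu_e}$ | about 4 |
| Future xenon with the Sun, projections [7] | $\mu_\nu^{eff}$ | about 1–4 |
| Red giants, limit [5] | all moments | 1.2 |
| This work, 3 MCi | $\mu_{\nu_e}$ | 1.2–1.5 |
| This work, 40 MCi | $\mu_{\nu_e}$ | 0.58–0.78 |

*Table 3. Limits and projected sensitivities.*

Combining the source with solar data also gives a sharp test of the three-Majorana hypothesis.

The result has three limitations. It requires a new source and a dedicated xenon geometry. The residual correlation and calibration errors are budgeted rather than calculated. Finally, it does not surpass the helium projections of a few times $10^{-13}\mu_B$ [11], which rely on meV recoils from a process not yet observed. The advance is a reach below $10^{-12}\mu_B$ at a threshold and background level comparable to those of operating detectors.

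## References

[1] K. Fujikawa and R. Shrock, Phys. Rev. Lett. 45 (1980) 963.

[2] XENON collaboration, Phys. Rev. Lett. 129 (2022) 161805.

[3] V. De Romeri, D. K. Papoulias, F. Pompa and C. A. Ternes, arXiv:2610.38734.

[4] A. G. Beda et al., Adv. High Energy Phys. 2012 (2012) 350150.

[5] F. Capozzi and G. Raffelt, Phys. Rev. D 102 (2020) 083007.

[6] B. Yue, J. Liao and J. Ling, arXiv:2102.12259.

[7] G.-y. Huang and S. Zhou, arXiv:1810.03877; D. Aristizabal Sierra et al., arXiv:2008.05080; C. Giunti and C. A. Ternes, arXiv:2309.17380.

[8] P. Coloma, P. Huber and J. M. Link, arXiv:1406.4914.

[9] G. C. McLaughlin and C. Volpe, hep-ph/0312156.

[10] P. Bakhti, S. Jana, C.-F. Kong, S. Shin and S. Yun, arXiv:2609.14446.

[11] M. Cadeddu et al., arXiv:1907.03302 and arXiv:2302.05307.

[12] A. V. Golubchikov et al., Phys. At. Nucl. 59 (1996) 1916, for $^{55}$Fe, and I. R. Barabanov et al., Astropart. Phys. 8 (1997) 67, for $^{147}$Pm (both cited from memory); O. G. Miranda et al., hep-ph/9906328.

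[13] K. A. Kouzakov, A. I. Studenikin and M. B. Voloshin, Phys. Rev. D 83 (2011) 113001.

[14] P. Eisenberger and P. M. Platzman, Phys. Rev. A 2 (1970) 415; R. Essig et al., arXiv:2310.02316.

[15] E. Aprile et al., arXiv:1209.3658; K. Ramanathan et al., arXiv:1706.06053.

[16] P. Vogel and J. Engel, Phys. Rev. D 39 (1989) 3378.

[17] PandaX collaboration, arXiv:2402.03596.

[18] XENON collaboration, Phys. Rev. D 102 (2020) 072004.

[19] J.-W. Chen, H.-C. Chi, C.-P. Liu and C.-P. Wu, Phys. Lett. B 774 (2017) 656.

[20] J. F. Beacom and P. Vogel, Phys. Rev. Lett. 83 (1999) 5222; W. Grimus et al., Nucl. Phys. B 648 (2003) 376.

[21] C. A. Ternes and M. Tórtola, arXiv:2505.02633.

[22] J.-M. Frère, J. Heeck and S. Mollet, arXiv:1506.02964.

[23] A. de Gouvêa, G. Jusino Sánchez, P. A. N. Machado and Z. Tabrizi, arXiv:2209.03373.

## A Event numbers and spectral integrals

**Geometry.** For radii $R_1,R_2$ and half-height $H$,

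$$\ell=\int\frac{dV}{4\pi r^2}=\int_{R_1}^{R_2}\arctan\frac H\rho\,d\rho
=\left[\rho\arctan\frac H\rho+\frac H2\ln(\rho^2+H^2)\right]_{R_1}^{R_2}=0.637\ \mathrm m .$$

A spherical source of finite size gives a slightly larger flux, because $\nabla^2r^{-2}>0$.

**Source spectrum.** With $T$ in keV, $c(T)=1-sT+1.78\times10^{-6}T^2$, where $s=3.70\times10^{-3}$. In the stepping approximation $h=(1/T-1/E)/c(T)$. The difference $h-1/T$ varies by less than $1.5\times10^{-4}$ across the window, so we may use $1/T$ in variances. The moments $M_n=\int Zc\,T^{-n}dT$ are elementary:

| Range [keV] | $M_{-1}$ | $M_0$ | $M_1$ | $M_2$ |
|---|---|---|---|---|
| 1.5–5 | 494 | 152.2 | 52.41 | 20.34 |
| 5–30 | 21047 | 1216.7 | 88.41 | 8.32 |
| Total | 21541 | 1368.9 | 140.81 | 28.66 |

For perfect resolution, $J_0=M_2-M_1^2/M_0=14.18$.

For finely binned observables $y$ and any estimator $\hat h(y)$, the law of total variance gives

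$$\mathrm{Var}\,\mathbb E[h|y]\ge\mathrm{Var}\,h-\mathbb E(h-\hat h)^2.$$

With the resolution of section 2.1,

$$J\ge J_0-0.1\int ZT^{-3}dT=14.18-0.99\simeq13.2 .$$

**Systematic shifts.** Neglecting resolution,

$$M_0\mathrm{Cov}(h,T)=M_0-\frac{M_1M_{-1}}{M_0}=-847,\qquad 
M_0\mathrm{Cov}\big(h,\theta(T-5)\big)=88.41-\frac{1216.7\,M_1}{M_0}=-36.7 .$$

An energy-scale error of 1% gives $|\delta x|=3.6\times10^{-5}\times847/J_0$ keV, or 2.2 eV. An L-shell error of 1% gives $0.01\times(8/52)\times36.7/J_0$ keV, or 4.0 eV.

**Lower threshold.** Take $Z=18,26,44,52$ on intervals with boundaries $0.07,0.22,1.2,5,30$ keV. Then $(M_0,M_1,M_2)\simeq(1410,215,308)$ and $J\simeq275$.

**Solar neutrinos.** With weight $Z^2$ the three moments are $(74376,7176,1354)$, which give the value 662 in eq. (2.4). Without radioactivity, the background is weak scattering with $b_\odot\simeq0.65b$ for a survival probability of 0.55. Setting $c=1$, for which $J_0=14.5$,

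$$\Delta\chi^2=\frac{\epsilon\Lambda_\odot a^2J_0}{b_\odot}\left(\frac{\mu_\nu^{eff}}{\mu_B}\right)^4=0.36\left(\frac{\mu_\nu^{eff}}{10^{-12}\mu_B}\right)^4 .$$

**Scintillator.** For the inside $^{51}$Cr run of ref. [6], the fluence times the electron number is $L=8.15\times10^{49}\ \mathrm{cm^{-2}}$. All four lines have $c\ge0.70$. The integral below is largest for the 752 keV line, so for recoils above 150 keV

$$\Delta\chi^2\le\frac{Lb\,x^2}{0.70}\int_{150}^{561}\left(\frac1T-\frac1{752}\right)^2dT=2.47\,(x/\mathrm{keV})^2 .$$

Reaching 2.71 requires $\mu_{\nu_e}\ge6.5\times10^{-12}\mu_B$.

## B Relation between neutrino and Compton scattering

**Leading order.** For nonrelativistic electrons, the weak transition operator is

$$\frac{G_F}{\sqrt2}\sum_ne^{i\mathbf q\cdot\mathbf r_n}\left(g_Vj^0-g_A\,\boldsymbol\sigma_n\cdot\mathbf j\right),\qquad g_{V,A}=g_1\pm g_2 .$$

For scattering angle $\theta$ and final energy $E'$, the neutrino current satisfies $|j^0|^2=8EE'(1+\cos\theta)$ and $|\mathbf j|^2=8EE'(3-\cos\theta)$.

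This operator moves one electron from a doubly occupied orbital to an empty one. Its matrix element is a spatial factor times a spin matrix. Let $W_f(q)$ be $|\langle\mathrm{out}|e^{i\mathbf q\cdot\mathbf r}|\mathrm{in}\rangle|^2$, summed over the electrons of the subshell and over emission directions. The spin average is

$$\tfrac12\mathrm{Tr}\left[(g_Vj^0-g_A\boldsymbol\sigma\cdot\mathbf j)^\dagger(g_Vj^0-g_A\boldsymbol\sigma\cdot\mathbf j)\right]=g_V^2|j^0|^2+g_A^2|\mathbf j|^2 .$$

Put $Q^2=q^2-T^2$, so that $d\Omega=\pi\,dQ^2/(EE')$. The golden rule gives

$$\frac{d\sigma_f^{\rm weak}}{dQ^2}=\frac{G_F^2}{2\pi}\frac{E'}{E}\left[g_V^2+g_A^2-(g_V^2-g_A^2)\frac{Q^2}{4EE'}\right]W_f\ \longrightarrow\ \frac b{2m}W_f .\tag{B.1}$$

The arrow denotes the limit $q,T\ll E$.

At the same order, photons scatter through the $A^2$ term [14], and the magnetic moment couples to the Coulomb field of the electrons [13]. Both involve only $\sum_ne^{i\mathbf q\cdot\mathbf r_n}$:

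$$\frac{d\sigma_f^{\rm Compton}}{dQ^2}=\frac a{E_\gamma^2}\frac{1+\cos^2\theta}{2}W_f\ \longrightarrow\ \frac a{E_\gamma^2}W_f,\qquad
\frac{d\sigma_f^{\nu\rm MM}}{dQ^2}=a\,\frac{\mu_{\nu_e}^2}{\mu_B^2}\frac{W_f}{q^2}.\tag{B.2}$$

All three integrals start at $Q^2=0$. In this limit $W_f$ cuts them off before their kinematic endpoints. Integration gives eq. (3.1), with no use of the form of the orbitals.

For a correlated spin-singlet atom with spin-independent forces, the density operator excites singlets and the spin operator excites triplets. They do not interfere. Equation (B.2) then contains the density response $W^V$. In the limit (B.1), $W$ is replaced by

$$\frac{g_V^2W^V+g_A^2W^A}{g_V^2+g_A^2}=W^V+0.21\,(W^A-W^V),$$

where $W^A$ is the response to one spin component. This gives item 2 of section 3.2.

**First correction.** We estimate it in the semiclassical model underlying the stepping approximation [13]. The electron has an isotropic momentum of size $p$ and kinetic energy $K$, and ends with momentum $p'$.

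Averaging the energy delta function over the direction of $\mathbf p$ gives a factor $1/(2pq)$. Since $dQ^2=2q\,dq$,

$$\frac{d\sigma}{dT}=\frac{\langle|\mathcal M|^2\rangle}{32\pi E^2(m+K)} .$$

The average is uniform in azimuth and in $q\in[p'-p,p'+p]$. With $p'^2-p^2=2mT$,

$$\langle q^{-2}\rangle=\frac1{2mT},\qquad\langle q^2\rangle=2m\left(T+\tfrac43K\right).$$

The squared amplitude depends on $Q^2$ and on $\xi=p\cdot k/(mE)-1=(K-p_z)/m$, where $k$ is the projectile four-momentum and $z$ is its direction. The projections on $\hat{\mathbf q}$ are $mT/q-q/2$ for $\mathbf p$ and $T/q+q/(2E)$ for $\hat{\mathbf z}$. To first order in $K$ and $T$ they give

$$\langle\xi\rangle=\frac Km+\frac{2K}{3E},\qquad\langle\xi^2\rangle=\frac{2K}{3m}.$$

Put $t=Q^2/2m$. The neutrino amplitude is

$$|\mathcal M|^2\propto g_1^2(1+\xi)^2+g_2^2(1+\xi-t/E)^2-g_1g_2\,mt/E^2,$$

and the photon amplitude is $|\mathcal M|^2\propto1-mt/E_\gamma^2$ to this order. The ratio of the two spectra is therefore its value for an electron at rest, multiplied by

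$$1+K\left[\frac8{3m}+\frac43\left(\frac1E-s+\frac m{E_\gamma^2}\right)\right]=1+0.0063\,K/\mathrm{keV}.\tag{B.3}$$

This factor is independent of $T$. Only the L shell opens inside the window. For it $K\approx8$ keV, so the correction is about 5%.

## C The largest ratio of the two effective moments

**Dirac case.** For each outgoing state $j$, Cauchy–Schwarz gives

$$\Big|\sum_i\lambda_{ji}u_i\Big|^2\le\Big(\sum_i\frac{w_i}{P_i}\Big)\sum_iP_i|\lambda_{ji}|^2 .$$

Summing over $j$ proves eq. (3.8). Equality holds for $\lambda_{ji}\propto u_i^*/P_i$. For $P_i=w_i$ this is the familiar pinching inequality of matrix analysis.

**Majorana case.** The matrix is antisymmetric, so $\lambda_{ji}=\epsilon_{jik}z_k$ for a complex vector $z$ [20]. Lagrange's identity gives

$$\mu_{\nu_e}^2=z^\dagger(1-uu^\dagger)z,\qquad(\mu_\nu^{eff})^2=z^\dagger Dz,$$

where $D=\mathrm{diag}(d_i)$ and $d_i=1-P_i>0$. The maximum ratio is the largest root of $\det(1-RD-uu^\dagger)=0$, and the corresponding null vector attains it.

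The rank-one determinant formula and $\sum_iw_i=1$ give

$$\det(1-RD-uu^\dagger)=\prod_i(1-Rd_i)-\sum_iw_i\prod_{j\ne i}(1-Rd_j)=-R\sum_iw_id_i\prod_{j\ne i}(1-Rd_j).$$

Because $\sum_id_i=2$, the last sum equals

$$R^2d_1d_2d_3-R\sum_iw_id_i(2-d_i)+\sum_iw_id_i .$$

Substituting $d_i(2-d_i)=1-P_i^2$ yields eq. (3.9). For $P=w$ it reads $0.2204R^2-0.6613R+0.4498=0$, whose larger root is 1.96.
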